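\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, hmargin=3.2cm, vmargin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Needle decomposition by translation along rays]{Needle decomposition for extended-real-valued Lagrangians by translation along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setlist[enumerate]{label={(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\action}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
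\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the needle decomposition theorem of Assouline and Manini for Lagrangians which may take the value $\infty$, and deduce their results on displacement interpolations. One change of variables identifies the density of each needle with the Jacobian of translation along the transport rays. The proof needs no Tonelli regularization, no cross-sections of the rays, and no earlier needle decomposition.
\end{abstract}

\maketitle

\section{Introduction}

When the cost of moving mass between two points is the least action of a curve joining them in free time, optimal transport takes place along disjoint action-minimizing curves, the \emph{transport rays}. This picture underlies the solution of Monge's problem in~\cite{EG,CFM,FM,BB}. Klartag~\cite{Kl} proved that the volume of a Riemannian manifold disintegrates along the rays into measures with smooth densities, called \emph{needles}, which inherit lower bounds on the Ricci curvature. Assouline~\cite{As} carried this over to Tonelli Lagrangians.

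\medskip
The Lagrangian of a relativistic particle is not Tonelli, since it is infinite outside a cone and is not superlinear. Assouline and Manini~\cite{AM} recently obtained a needle decomposition which covers such Lagrangians. They modify the Lagrangian near each point to make it Tonelli, build a local potential for the modified cost, apply~\cite[Th.~5.9]{As}, and glue the local decompositions together. The theorem of~\cite{As} is in turn proved along the lines of~\cite{Kl}. Its proof goes through a regularity theorem for the potential and a partition of the rays into countably many clusters, each parametrized by an $(n-1)$-dimensional cross-section.

\medskip
Here we prove the theorems of~\cite{AM} directly. The needle decomposition is derived from Kantorovich duality, Rademacher's theorem, the area formula, the disintegration theorem and the method of characteristics.

\subsection{Displacement interpolations}

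Let $L:TM\to\RR\cup\{+\infty\}$ be a Lagrangian on a smooth manifold, and let $\cc$ be its free-time cost. In a \emph{displacement interpolation}, each point $x$ travels along an action-minimizing curve to its image under an optimal map, and $\mu_\lambda$ is the distribution of the points after a fraction $\lambda$ of their travel time. The interpolation is \emph{monotone} if points on a common trajectory keep their order; see Definition~\ref{def:di}.

\begin{theorem}[{\cite[Th.~1.1]{AM}}]\label{thm:di-intro}
Let $\mu_0,\mu_1$ be absolutely continuous probability measures on $M$ with disjoint compact supports, and suppose that Assumptions~\ref{A:convex}--\ref{A:compact} of Section~\ref{sec:cost} hold. Then exactly one monotone displacement interpolation joins $\mu_0$ to $\mu_1$.
\end{theorem}

Our assumptions are implied by those of~\cite{AM}, see Remark~\ref{rem:compare}.

\subsection{Application to the electromagnetic Lagrangian}

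Consider a globally hyperbolic spacetime $(M,g)$ of signature $(+,-,\dots,-)$, a one-form $A$ on $M$, and a nonzero exponent $r<1$. For future-directed timelike $v$ put $|v|:=g(v,v)^{1/2}$ and
\[
  L_A(v):=-\tfrac1r|v|^r+\tfrac{1-r}{r}-A(v).
\]
Extend $L_A$ to the closed future cone by continuity (with the value $+\infty$ on the boundary if $r<0$), and by $+\infty$ outside it.

\begin{theorem}[{\cite[Th.~1.2]{AM}}]\label{thm:em}
Let $\mu_0,\mu_1$ be absolutely continuous probability measures with compact supports, such that each point of $\supp\mu_1$ is in the chronological future of each point of $\supp\mu_0$. There is $s_0>0$, depending on $A$ and the supports, such that for $|s|<s_0$ the Lagrangian $L_{sA}$ admits a unique monotone displacement interpolation from $\mu_0$ to $\mu_1$.
\end{theorem}

\subsection{Needle decomposition}

Both results rest on the main theorem of~\cite{AM}, which is Theorem~\ref{thm:main} below. It says that the conditional measures of a smooth measure $\mm$ on the rays have smooth positive densities, that these densities are governed by the Hamilton--Jacobi equation, and that the mass of $\mu_0$ and $\mu_1$ is balanced on each ray.

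\medskip
The idea of our proof is as follows. Let $\Theta_s$ move each point along its own ray for time $s$, and let $J_s$ be the Jacobian of $\Theta_s$. Pick a point $y$ according to $\mm$, and then a point $x$ on the ray through $y$, uniformly in time. Since $x$ reveals only the ray of $y$, the law of $y$ given $x$ is the needle. On the other hand, the change of variables $y=\Theta_s(x)$ shows that the law of $s$ given $x$ has density proportional to $J_s(x)$. So the needle through $x$ has density proportional to $s\mapsto J_s(x)$. This function is computed from the Euler--Lagrange flow and the derivative of the field of ray velocities at the single point $x$. In particular the rays never have to be parametrized transversally, and there is nothing to glue.

\medskip
Several ingredients are borrowed. Translation along rays was used by Bianchini and Cavalletti~\cite{BC} to show that endpoints are negligible and that needles are absolutely continuous; Lemma~\ref{lem:ends} is their argument. Describing the conditional measure on an orbit by Radon--Nikodym derivatives is familiar from the theory of dissipative actions, see~\cite{Ka}, and identity~\eqref{eq:swap} is a form of the mass transport principle~\cite{BLPS}. Lemma~\ref{lem:lip} is a version of Mather's graph theorem~\cite{Ma}, proved by Fathi's method~\cite{Fa}. Describing a needle by a Hamilton--Jacobi solution with prescribed second derivatives comes from~\cite{As}. The treatment of measurability in Section~\ref{sec:rays}, and the deductions in Sections~\ref{sec:di} and~\ref{sec:em}, follow~\cite{AM} with some shortcuts.

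\subsection{Structure of the paper}
Section~\ref{sec:OT} constructs the transport rays. Section~\ref{sec:translation} studies the translations $\Theta_s$ and their Jacobians. The needle decomposition is stated and proved in Section~\ref{sec:needle}. Theorems~\ref{thm:di-intro} and~\ref{thm:em} are deduced in Sections~\ref{sec:di} and~\ref{sec:em}.

\section{Optimal transport with Lagrangian cost}\label{sec:OT}

\subsection{The Lagrangian and the cost}\label{sec:cost}

Let $M$ be a smooth $n$-manifold with tangent bundle $\pi:TM\to M$. Let $L:TM\to\RR\cup\{+\infty\}$, and let $\Omega$ be the interior of $\{L<\infty\}$. We assume:
\begin{enumerate}[series=assumptions,label={(\Roman*)}]
\item\label{A:convex} The fibers of $\Omega$ are convex, and $L$ is smooth on $\Omega$ with positive definite vertical Hessian.
\item\label{A:zero} $L>0$ on the zero section.
\end{enumerate}
By~\ref{A:convex}, the fiber derivative $DL$ maps $\Omega$ diffeomorphically onto an open subset of $T^*M$. On that subset we define $\cL:=(DL)^{-1}$ and the Hamiltonian $H(p):=p(\cL p)-L(\cL p)$. The map $\cL$ conjugates the Hamiltonian flow to the Euler--Lagrange flow $\Phi_s$; these flows need not be complete. By~\ref{A:zero}, the energy level $SM:=\cL(\{H=0\})$ contains no zero vector.

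\medskip
Call a piecewise-$C^1$ curve \emph{admissible} if its velocities lie in $\Omega$, and write $\action[\gamma]:=\int L(\dot\gamma)\,\de t$ for its action. The cost $\cc(x,y)$ is the infimum of the action over admissible curves from $x$ to $y$ of arbitrary duration. A curve attaining it is a \emph{minimizing extremal}, and its sub-arcs are then minimizing too. Since $\Omega$ is open, the classical first variation applies. Thus a minimizing extremal has no corners (because $DL$ is injective), solves the Euler--Lagrange equation, and has velocity in $SM$ (because its duration is free).

\medskip
Fix a measure $\mm$ with a smooth positive density, and probability measures $\mu_i=f_i\mm$, $i=0,1$, with disjoint compact supports $\cX_i$. We assume:
\begin{enumerate}[resume*=assumptions]
\item\label{A:attained} There is a minimizing extremal from each point of $\cX_0$ to each point of $\cX_1$.
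\item\label{A:compact} All minimizing extremals from $\cX_0$ to $\cX_1$ have their velocities in one compact set $V\subseteq SM$, and have duration at most some $\ell_{\max}<\infty$.
\end{enumerate}
As the supports are disjoint, these durations are also at least some $\ell_{\min}>0$.

\begin{remark}\label{rem:compare}
Assumptions (I)--(V) of~\cite{AM} imply our~\ref{A:convex} and~\ref{A:zero}, and our $H$ is the restriction of the convex conjugate used there. Their Assumptions (VI) and (VII), for a set disjoint from the diagonal and containing $\cX_0\times\cX_1$, imply that the supports are disjoint and that~\ref{A:attained} and~\ref{A:compact} hold.
\end{remark}

\begin{lemma}\label{lem:bend}
Let $z\in M$ and $\delta>0$. There are a coordinate ball $U$ centered at $z$ and a constant $C$ with the following property. If $\gamma:[0,\ell]\to M$ solves the Euler--Lagrange equation, has velocity in $V$, and $\ell\ge\delta$, then for all $y\in U$,
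\begin{align*}
 \cc(\gamma(0),y)&\le\action[\gamma]+p(y-x)+C|y-x|^2 &&\text{if } x=\gamma(\ell)\in U,\ p=DL(\dot\gamma(\ell)),\\
 \cc(y,\gamma(\ell))&\le\action[\gamma]-p(y-x)+C|y-x|^2 &&\text{if } x=\gamma(0)\in U,\ p=DL(\dot\gamma(0)).
\end{align*}
\end{lemma}
\begin{proof}
We prove the first inequality; the second is symmetric. Fix a chart around $z$. Speeds in $V$ are bounded, so after decreasing $\delta$, the arc $\gamma|_{[\ell-\delta,\ell]}$ stays in a fixed compact subset of the chart whenever $\gamma(\ell)$ is close to $z$. Replace this arc by $t\mapsto\gamma(t)+\frac{t-\ell+\delta}{\delta}\,h$. For $h$ in a small ball independent of $\gamma$, the new velocities lie in a fixed compact subset of $\Omega$. The new action is then a smooth function of $h$, with second derivatives bounded independently of $\gamma$. By the Euler--Lagrange equation its differential at $h=0$ is $p$. Apply Taylor's formula with $h=y-x$.
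\end{proof}

\subsection{The Monge--Kantorovich problem}\label{sec:rays}

Apply Lemma~\ref{lem:bend}, with $\delta=\ell_{\min}/2$, to the two halves of a minimizing extremal. This gives $\cc(x',y')\le\cc(x,y)+C(|x-x'|+|y-y'|)$ locally in $\cX_0\times\cX_1$, so $\cc$ is continuous on this compact set. By Kantorovich duality~\cite[Th.~5.10]{Vi}, some coupling of $\mu_0$ and $\mu_1$ minimizes $\int\cc$, and there are continuous functions $\phi_i:\cX_i\to\RR$ such that
\begin{equation}\label{eq:dual}
  \phi_1(y)-\phi_0(x)\le\cc(x,y)\qquad\text{on }\cX_0\times\cX_1,
\end{equation}
with equality almost everywhere with respect to every optimal coupling. Fix any such pair, for instance the one used in~\cite{AM}.

\medskip
By~\eqref{eq:dual}, an admissible curve $\gamma:[0,\ell]\to M$ from $\cX_0$ to $\cX_1$ has nonnegative \emph{excess}
\[
  \phi_0(\gamma(0))+\action[\gamma]-\phi_1(\gamma(\ell)).
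\]
Call $\gamma$ \emph{tight} if its excess is zero. We identify curves which differ by a shift of the parameter. Tight curves are minimizing extremals. Hence, by~\ref{A:compact} and the continuity of $\Phi,\phi_0,\phi_1$, the set
\[
 \cR:=\{(v,a,b)\,:\,a,b\ge0,\ \text{the curve } t\mapsto\pi(\Phi_tv)\text{ is defined and tight on }[-a,b]\}
\]
is compact. In particular, every tight curve extends to a maximal one.

\begin{definition}
A \emph{transport ray} is the restriction to $(0,\ell_\gamma)$ of a maximal tight curve $\gamma:[0,\ell_\gamma]\to M$. Its \emph{endpoints} are $\gamma(0)$ and $\gamma(\ell_\gamma)$. We write $\Gamma$ for the set of transport rays and $\cT\subseteq M$ for their union.
\end{definition}

\begin{lemma}\label{lem:disjoint}
Each $x\in\cT$ equals $\gamma_x(t_x)$ for exactly one ray $\gamma_x$ and one time $t_x\in(0,\ell_{\gamma_x})$.
\end{lemma}
\begin{proof}
Suppose that two rays, possibly equal, satisfy $\gamma(t)=\gamma'(t')$. Form two curves by exchanging their continuations after this point. The two excesses add up to zero, so both curves are tight and therefore have no corner. Thus $\dot\gamma(t)=\dot\gamma'(t')$, and all four curves are arcs of one trajectory. If $t\ne t'$ or $\ell_\gamma-t\neq\ell_{\gamma'}-t'$, then one of the new curves properly extends $\gamma$ or $\gamma'$, contrary to maximality.
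\end{proof}

For $x\in\cT$ and $\delta>0$ put
\begin{gather*}
 \ell_x:=\ell_{\gamma_x},\qquad X(x):=\dot\gamma_x(t_x),\qquad P(x):=DL(X(x)),\\
 u(x):=\phi_0(\gamma_x(0))+\action\big[\gamma_x|_{[0,t_x]}\big]=\phi_1(\gamma_x(\ell_x))-\action\big[\gamma_x|_{[t_x,\ell_x]}\big],\\
 \cT_\delta:=\{x\in\cT\,:\,\delta\le t_x\le\ell_x-\delta\}.
\end{gather*}
For $a,b>0$, the set $\{x\in\cT:t_x\ge a,\ \ell_x-t_x\ge b\}$ is the projection to $M$ of a closed subset of $\cR$. Hence each $\cT_\delta$ is compact, and $\cT$, $t_x$ and $\ell_x$ are Borel. Below, Lipschitz continuity refers to arbitrary auxiliary Riemannian metrics.

\begin{lemma}\label{lem:lip}
For each $\delta>0$, the field $X$ is Lipschitz on $\cT_\delta$. Moreover, in the ball $U$ of Lemma~\ref{lem:bend},
\begin{equation}\label{eq:onesided}
  u(x')-u(x)\le P(x)(x'-x)+C|x'-x|^2,\qquad x,x'\in\cT_\delta\cap U.
\end{equation}
\end{lemma}
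\begin{proof}
Let $y\in U$. By~\eqref{eq:dual} and concatenation of curves,
\[
 \phi_1(\gamma_{x'}(\ell_{x'}))-\phi_0(\gamma_x(0))\le\cc(\gamma_x(0),y)+\cc(y,\gamma_{x'}(\ell_{x'})).
\]
Bounding the two costs by Lemma~\ref{lem:bend}, we get
\begin{equation}\label{eq:threepoint}
 u(x')-u(x)\le P(x)(y-x)-P(x')(y-x')+C|y-x|^2+C|y-x'|^2 .
\end{equation}
The choice $y=x'$ gives~\eqref{eq:onesided}. Now interchange $x$ and $x'$ in~\eqref{eq:onesided} and add the result to~\eqref{eq:threepoint}:
\[
 \big(P(x')-P(x)\big)(y-x)\le C\big(|y-x|^2+|y-x'|^2+|x-x'|^2\big).
\]
If $x$ and $x'$ lie in the concentric ball of one third the radius, we may take $y-x$ of length $|x-x'|$ in the direction of $P(x')-P(x)$. This gives $|P(x')-P(x)|\le6C|x-x'|$. Thus $X=\cL P$ is locally Lipschitz on the compact set $\cT_\delta$.
\end{proof}

It follows that $X$ and $u$ are Borel on $\cT$, and $u$ is clearly bounded. We identify each ray with its midpoint. Then $\Gamma$ is the Borel set $\{x\in\cT:2t_x=\ell_x\}$, and the map $x\mapsto\gamma_x$ is Borel.

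\section{Translation along transport rays}\label{sec:translation}

For $x\in\cT$ and $0\le t_x+s\le\ell_x$ define
\[
 \Theta_s(x):=\gamma_x(t_x+s)=\pi\big(\Phi_sX(x)\big).
\]
Write $I_x:=(-t_x,\ell_x-t_x)$ and $D_s:=\{x\in\cT:s\in I_x\}$. Then $\Theta_s:D_s\to D_{-s}$ is a Borel bijection with inverse $\Theta_{-s}$.

The pairs $(v,s)$ with $|s|\le\ell_{\max}$ for which the trajectory of $v$ stays in $V$ between times $0$ and $s$ form a compact subset of the domain of $\Phi$. So by Lemma~\ref{lem:lip}, $\Theta_s$ is Lipschitz on the part of $\cT_\delta$ where it is defined, with a constant independent of $s$. Consequently there is a constant $C_\delta$, independent of $s$, such that for Borel subsets $B$ of that part,
\begin{equation}\label{eq:expand}
 \mm(\Theta_s(B))\le C_\delta\,\mm(B).
\end{equation}

\subsection{Endpoints and optimal couplings}

\begin{lemma}\label{lem:ends}
The endpoints of transport rays form an $\mm$-null set.
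\end{lemma}
\begin{proof}
The Borel sets $B_s:=\{x\in\cT:\ell_x-t_x=s\}\subseteq\cT_s$, for $0<s<\ell_{\min}/2$, are pairwise disjoint. There are uncountably many, so one of them is null. Its image $\Theta_s(B_s)$ is the set of all terminal endpoints, and it is null by~\eqref{eq:expand}. Initial endpoints are treated in the same way.
\end{proof}

\begin{lemma}\label{lem:couplings}
A coupling $\Pi$ of $\mu_0$ and $\mu_1$ is optimal if and only if
\begin{equation}\label{eq:forward}
 x,y\in\cT,\qquad\gamma_x=\gamma_y,\qquad t_x<t_y\qquad\text{for $\Pi$-a.e.\ }(x,y).
\end{equation}
In that case, for $\Pi$-a.e.\ $(x,y)$, the arc $\gamma_x|_{[t_x,t_y]}$ is the only minimizing extremal from $x$ to $y$. In particular $\mu_0(\cT)=\mu_1(\cT)=1$.
\end{lemma}
\begin{proof}
Let $\Pi$ be optimal. For almost every $(x,y)$, equality holds in~\eqref{eq:dual}, and by Lemma~\ref{lem:ends} neither point is an endpoint. Every minimizing extremal from $x$ to $y$ is then tight, and so is an arc of a transport ray. By Lemma~\ref{lem:disjoint} this arc is $\gamma_x|_{[t_x,t_y]}$.

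Conversely, \eqref{eq:forward} implies $\cc(x,y)=u(y)-u(x)$ almost everywhere. So all couplings satisfying~\eqref{eq:forward} have the same cost $\int u\,\de\mu_1-\int u\,\de\mu_0$, and the optimal couplings are among them.
\end{proof}

\subsection{The Jacobian}

Call $x\in\cT$ \emph{regular} if, for some $\delta$, it is a density point of $\cT_\delta$ at which $X|_{\cT_\delta}$ is differentiable. By Lebesgue's density theorem and Rademacher's theorem (applied to Lipschitz extensions in charts), almost every point of $\cT$ is regular. The differential $DX|_x$ does not depend on $\delta$, and is Borel in $x$ outside a null set. For regular $x$ and $s\in I_x$, let $J_s(x)$ be the absolute value of the determinant, with respect to the density of $\mm$, of the linear map
\[
 D(\pi\circ\Phi_s)\circ DX|_x\ :\ T_xM\longrightarrow T_{\Theta_s(x)}M .
\]
After we set $J_s(x):=0$ for $x$ in a null set, $J$ is Borel in $(x,s)$ and continuous in $s$.

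For each $s$, the function $J_s$ is almost everywhere the Jacobian of the injective Lipschitz map $\Theta_s$ on $D_s\cap\cT_\delta$. We apply the area formula~\cite[3.2.5]{Fe} on these sets and let $\delta\to0$. For every $s$ and every Borel $g\ge0$, this gives
\begin{equation}\label{eq:area}
 \int_{D_s}g(\Theta_s(x))\,J_s(x)\,\de\mm(x)=\int_{D_{-s}}g\,\de\mm .
\end{equation}

\begin{lemma}\label{lem:positive}
For almost every $x\in\cT$ we have $J_s(x)>0$ for all $s\in I_x$.
\end{lemma}
\begin{proof}
Fix $\delta$ and $s$, and let $B$ be a Borel subset of $K:=\{x\in\cT_\delta\cap D_s:\Theta_s(x)\in\cT_\delta\}$. By~\eqref{eq:expand} for $\Theta_{-s}$ and by~\eqref{eq:area},
\[
 \mm(B)\le C_\delta\,\mm(\Theta_s(B))=C_\delta\int_BJ_s\,\de\mm .
\]
So $J_s\ge1/C_\delta$ almost everywhere on $K$. Discard the exceptional sets for all rational $\delta$ and $s$. If a remaining point $x$ lies in $\cT_\delta$ with $\delta$ rational, continuity in $s$ gives $J_s(x)\ge1/C_\delta$ whenever $\delta<t_x+s<\ell_x-\delta$. Let $\delta\to0$.
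\end{proof}

\subsection{The Hamilton--Jacobi equation}

\begin{lemma}\label{lem:jet}
Near each regular point $x$ there is a smooth solution of $H(\de w)=0$ such that the vector field $\cL\,\de w$ has the same value and differential at $x$ as $X$.
\end{lemma}
\begin{proof}
In the chart of Lemma~\ref{lem:lip} centered at $x=0$, write $P(y)=p+Ny+o(|y|)$ for $y\in\cT_\delta$. We first show that the matrix $N$ is symmetric. Let $y_0,\dots,y_k=y_0$ be a closed polygon in $\RR^n$. Since $0$ is a density point, there are points $x_i=\varepsilon y_i+o(\varepsilon)$ of $\cT_\delta$ with $x_k=x_0$. Sum~\eqref{eq:onesided} over the pairs $(x_i,x_{i+1})$. The terms involving $u$ and $p$ telescope. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$, we get
\[
 0\le\sum_iNy_i\cdot(y_{i+1}-y_i)+C\sum_i|y_{i+1}-y_i|^2 .
\]
Taking finer and finer polygons inscribed in a smooth loop gives $\oint Ny\cdot\de y\ge0$. This holds for both orientations of every loop, so the form $Ny\cdot\de y$ is closed, and $N$ is symmetric.

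Let $v:=X(0)=\partial_pH(0,p)$. It is nonzero, so we can choose a hyperplane $\Sigma\ni0$ not containing it. The Cauchy problem
\[
 H(\de w)=0,\qquad w(y)=p\cdot y+\tfrac12Ny\cdot y\ \text{ on }\Sigma,\qquad\de w|_0=p
\]
is noncharacteristic, and so has a smooth solution near $0$~\cite[Sect.~3.2]{Ev}. Differentiating $H(y,P(y))=0$ and $H(y,\de w|_y)=0$ at $0$ gives $Nv=-\partial_xH(0,p)=D^2w(0)\,v$. Thus the symmetric form $D^2w(0)-N$ vanishes on $\Sigma\times\Sigma$ and has $v$ in its kernel, so it is zero.
\end{proof}

\begin{lemma}\label{lem:HJ}
For almost every $x\in\cT$, the function $s\mapsto J_s(x)$ is smooth and positive on $I_x$, and for each $s\in I_x$ there is a smooth solution of $H(\de w_s)=0$ near $\Theta_s(x)$ such that, for $r$ near $s$,
\[
 \tfrac{\de}{\de r}\Theta_r(x)=(\cL\,\de w_s)(\Theta_r(x)),\qquad
 \tfrac{\de}{\de r}\log J_r(x)=\big(\dive_\mm(\cL\,\de w_s)\big)(\Theta_r(x)).
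\]
\end{lemma}
\begin{proof}
Let $x$ be a regular point as in Lemma~\ref{lem:positive}, and take $w$ from Lemma~\ref{lem:jet}. The smooth maps $F_r:=\pi\circ\Phi_r\circ\cL\,\de w$ satisfy $F_r(x)=\Theta_r(x)$, and their Jacobian at $x$ is $J_r(x)>0$. So $J_r(x)$ is smooth in $r$, and $F_s$ is a diffeomorphism near $x$.

The Hamiltonian flow preserves $H$ and the symplectic form. At time $s$ it therefore carries a small piece of the graph of $\de w$ to a Lagrangian submanifold of $\{H=0\}$ which projects diffeomorphically onto a ball around $\Theta_s(x)$. Such a submanifold is the graph of $\de w_s$ for a smooth solution $w_s$, and the Hamiltonian vector field is tangent to it. Hence $\partial_rF_r=(\cL\,\de w_s)\circ F_r$ near $(x,s)$. This gives the first formula, and the second is Liouville's formula for the Jacobian of a flow.
\end{proof}

\section{Needle decomposition}\label{sec:needle}

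\begin{theorem}[{\cite[Th.~4.1]{AM}}]\label{thm:main}
Under Assumptions~\ref{A:convex}--\ref{A:compact}, there are a probability measure $\nu$ on $\Gamma$ and Borel measures $(\mm_\gamma)_{\gamma\in\Gamma}$ on $M$ with the following properties.
\begin{enumerate}
\item\label{it:disint} For each Borel set $B\subseteq M$, the function $\gamma\mapsto\mm_\gamma(B)$ is Borel and
\[
 \mm(B\cap\cT)=\int_\Gamma\mm_\gamma(B)\,\de\nu(\gamma).
\]
\item\label{it:needle} For $\nu$-a.e.\ $\gamma$ we have $\mm_\gamma=\gamma_\sharp m_\gamma$, where $m_\gamma=e^{-\psi_\gamma(t)}\,\de t$ for a smooth function $\psi_\gamma:(0,\ell_\gamma)\to\RR$.
\item\label{it:balance} For $\nu$-a.e.\ $\gamma$ we have $\int f_0\,\de\mm_\gamma=\int f_1\,\de\mm_\gamma<\infty$, and
\[
 \int_t^{\ell_\gamma}f_0\circ\gamma\,\de m_\gamma\le\int_t^{\ell_\gamma}f_1\circ\gamma\,\de m_\gamma\qquad\text{for all }t\in(0,\ell_\gamma).
\]
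\item\label{it:HJ} For $\nu$-a.e.\ $\gamma$ and every $t\in(0,\ell_\gamma)$, there is a smooth solution of $H(\de u_{\gamma,t})=0$ near $\gamma(t)$ such that, near $t$,
\[
 \dot\gamma=(\cL\,\de u_{\gamma,t})\circ\gamma,\qquad
 -\dot\psi_\gamma=\big(\dive_\mm(\cL\,\de u_{\gamma,t})\big)\circ\gamma .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The measure $\mm(\cT)$ is finite because $\cT\subseteq\pi(V)$, and positive because $\mu_0(\cT)=1$. We may rescale $\mm$ so that $\mm(\cT)=1$. Let $\nu$ be the image of $\mm|_\cT$ under the Borel map $x\mapsto\gamma_x$. The disintegration theorem~\cite[Th.~5.3.1]{AGS} provides probability measures $\mm_\gamma$ which satisfy~\ref{it:disint} and are concentrated on $\gamma$ for $\nu$-a.e.\ $\gamma$.

\medskip
To identify them, define for $x\in\cT$ a measure $\sigma_x$ on the ray through $x$. Writing $\sigma_x(g)$ for the integral of $g$, we set
\[
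 \sigma_x(g):=\int_{I_x}g(\Theta_s(x))\,J_s(x)\,\de s .
\]
For bounded Borel functions $g,h\ge0$ on $\cT$, put
\[
 \bar h(x):=\int_{I_x}h(\Theta_s(x))\,\de s=\int_0^{\ell_x}h(\gamma_x(t))\,\de t,\qquad
 g^*(x):=\int g\,\de\mm_{\gamma_x}.
\]
Both functions are constant on each ray. Apply~\eqref{eq:area} to $g\cdot(h\circ\Theta_{-s})$ and integrate over $s\in\RR$. By Fubini's theorem,
\begin{equation}\label{eq:swap}
 \int_\cT h(x)\,\sigma_x(g)\,\de\mm(x)=\int_\cT\bar h\,g\,\de\mm .
\end{equation}
Taking $g=h=1$ shows that $\sigma_x(1)<\infty$ almost everywhere. Now use~\eqref{eq:swap}, then~\ref{it:disint}, then~\eqref{eq:swap} with $g^*$ in place of $g$:
\[
 \int_\cT h(x)\,\sigma_x(g)\,\de\mm(x)
 =\int_\cT\bar h\,g\,\de\mm
 =\int_\cT\bar h\,g^*\,\de\mm
 =\int_\cT h(x)\,\sigma_x(1)\,g^*(x)\,\de\mm(x).
\]
As $h$ is arbitrary, $\sigma_x(g)=\sigma_x(1)\,g^*(x)$ almost everywhere. Letting $g$ run over the indicators of a countable algebra which generates the Borel sets, we obtain
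\begin{equation}\label{eq:identify}
 \sigma_x=\sigma_x(1)\,\mm_{\gamma_x}\qquad\text{for $\mm$-a.e.\ }x\in\cT .
\end{equation}
By~\ref{it:disint}, $\nu$-almost every ray $\gamma$ contains a point $x$ at which~\eqref{eq:identify} and the conclusion of Lemma~\ref{lem:HJ} both hold, with $\sigma_x(1)<\infty$. Then~\ref{it:needle} and~\ref{it:HJ} hold with
\[
 e^{-\psi_\gamma(t)}:=J_{t-t_x}(x)/\sigma_x(1),\qquad u_{\gamma,t}:=w_{t-t_x}.
\]

\medskip
It remains to prove~\ref{it:balance}. For a Borel set $\Gamma'\subseteq\Gamma$ and $t\ge0$, let
\begin{equation}\label{eq:test}
 E:=\{x\in\cT:\gamma_x\in\Gamma',\ t_x\le t\},\qquad
 G_i(\gamma,t):=\int_{\{x\in\cT\,:\,t_x\le t\}}f_i\,\de\mm_\gamma .
\end{equation}
Then $\mu_i(E)=\int_{\Gamma'}G_i(\gamma,t)\,\de\nu(\gamma)$. An optimal coupling satisfies~\eqref{eq:forward}, so $\mu_1(E)\le\mu_0(E)$, with equality for $t=\ell_{\max}$. Since $\Gamma'$ is arbitrary, for $\nu$-a.e.\ $\gamma$ the two total masses are finite and equal, and $G_1(\gamma,t)\le G_0(\gamma,t)$ for all rational $t$. By continuity the inequality holds for all $t$. Subtracting from the total mass gives~\ref{it:balance}.
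\end{proof}

\section{Displacement interpolations}\label{sec:di}

\begin{definition}\label{def:di}
Let $V_0$ be a Borel section of $SM$ over $\cX_0$, and let $\tau:\cX_0\to[0,\infty)$ be $\mu_0$-measurable. Suppose that $s\mapsto\pi(\Phi_sV_0(x))$ is a minimizing extremal on $[0,\tau(x)]$ for $\mu_0$-a.e.\ $x$, and put
\[
 \rT_\lambda(x):=\pi\big(\Phi_{\lambda\tau(x)}V_0(x)\big),\qquad\mu_\lambda:=(\rT_\lambda)_\sharp\mu_0,\qquad0\le\lambda\le1 .
\]
If $(\id,\rT_1)_\sharp\mu_0$ is an optimal coupling of $\mu_0$ and the given measure $\mu_1$, then $(\mu_\lambda)$ is a \emph{displacement interpolation}. It is \emph{monotone} if $(V_0,\tau)$ can be chosen so that, for all $x,x'\in\cX_0$ and $s\ge0$,
\begin{equation}\label{eq:monotone}
 \Phi_sV_0(x)=V_0(x')\quad\Longrightarrow\quad\tau(x)\le\tau(x')+s .
\end{equation}
\end{definition}

We use the standard one-dimensional fact~\cite[Ch.~2]{Sa}. Between two atomless measures of equal finite mass on $\RR$, with distribution functions $G_0$ and $G_1$, there is a nondecreasing transport map. It is unique almost everywhere, and is given by $t\mapsto\inf\{r:G_1(r)\ge G_0(t)\}$. Let $R_\gamma$ denote this map for the measures $m_{\gamma,i}:=(f_i\circ\gamma)\,m_\gamma$, $i=0,1$, and put
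\[
 m_{\gamma,\lambda}:=\big((1-\lambda)\id+\lambda R_\gamma\big)_\sharp m_{\gamma,0}.
\]
The next theorem contains Theorem~\ref{thm:di-intro}.

\begin{theorem}[{\cite[Th.~5.3]{AM}}]\label{thm:di}
Under Assumptions~\ref{A:convex}--\ref{A:compact}, there is a pair $(V_0,\tau)$ as in Definition~\ref{def:di} which gives a displacement interpolation and satisfies~\eqref{eq:monotone}. It is unique up to a $\mu_0$-null set. The interpolation is
\begin{equation}\label{eq:interp}
 \mu_\lambda=\int_\Gamma\gamma_\sharp m_{\gamma,\lambda}\,\de\nu(\gamma),
\end{equation}
and the law of the velocity $\Phi_{\lambda\tau}V_0$ is $X_\sharp\mu_\lambda$. Moreover $\mu_\lambda=f_\lambda\mm$, where $m_{\gamma,\lambda}=(f_\lambda\circ\gamma)\,m_\gamma$ for $\nu$-a.e.\ $\gamma$.
\end{theorem}

\begin{proof}
Let $\Gamma_0$ be a Borel set of full $\nu$-measure on which parts~\ref{it:needle} and~\ref{it:balance} of Theorem~\ref{thm:main} hold. For $\gamma\in\Gamma_0$, with $G_i$ as in~\eqref{eq:test}, we use the representative
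\[
 R_\gamma(t):=\min\{r\in[t,\ell_\gamma]:G_1(\gamma,r)\ge G_0(\gamma,t)\}.
\]
The constraint $r\ge t$ is harmless. Indeed, for $m_{\gamma,0}$-a.e.\ $t$, every $r<t$ satisfies $G_1(\gamma,r)\le G_0(\gamma,r)<G_0(\gamma,t)$. This representative is nondecreasing everywhere. It is Borel in $(\gamma,t)$, since $R_\gamma(t)\le r$ exactly when $t\le r$ and $G_1(\gamma,r)\ge G_0(\gamma,t)$.

\medskip
\emph{Existence.} Put $V_0:=X$ on $\cX_0\cap\cT$. On the rest of $\cX_0$ use a Borel section of $\pi:V\to\pi(V)$, which exists because $V$ is compact; note that $\cX_0\subseteq\pi(V)$ by~\ref{A:attained}. Put $\tau(x):=R_{\gamma_x}(t_x)-t_x$ if $x\in\cX_0\cap\cT$ and $\gamma_x\in\Gamma_0$, and $\tau(x):=0$ otherwise.

Theorem~\ref{thm:main}\ref{it:disint} gives~\eqref{eq:interp}, and in particular $\rT_1$ pushes $\mu_0$ to $\mu_1$. Almost every point moves along an arc of its ray, with velocity $X$, and $\tau>0$ almost everywhere because the supports are disjoint. So $\rT_1$ is optimal by Lemma~\ref{lem:couplings}. The conclusion of~\eqref{eq:monotone} is trivial if $s\ge\tau(x)$. If $s<\tau(x)$, then $x'=\gamma_x(t_x+s)$ lies on the same ray as $x$, and the conclusion reads $R_{\gamma_x}(t_x)\le R_{\gamma_x}(t_x+s)$.

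For $\lambda<1$ the map $(1-\lambda)\id+\lambda R_\gamma$ has a Lipschitz inverse on its image. Hence $m_{\gamma,\lambda}\ll m_\gamma$ for all $\lambda\in[0,1]$, and so $\mu_\lambda\ll\mm$. Evaluating~\eqref{eq:interp} on the sets $E$ of~\eqref{eq:test}, with $t$ rational, gives $m_{\gamma,\lambda}=(f_\lambda\circ\gamma)\,m_\gamma$ for $\nu$-a.e.\ $\gamma$.

\medskip
\emph{Uniqueness.} Let $(V_0',\tau')$ be another such pair, with optimal map $\rT_1'$. By Lemma~\ref{lem:couplings}, the curve followed by $\mu_0$-almost every $x$ is an arc of $\gamma_x$. So there is a Borel set $Z\subseteq\cX_0\cap\cT$ of full $\mu_0$-measure on which $\tau'$ is Borel and
\[
 V_0'=X,\qquad\tau'(x)\in I_x,\qquad\rT_1'(x)=\gamma_x(t_x+\tau'(x)).
\]
By~\eqref{eq:monotone}, the map $R_\gamma'(t):=t+\tau'(\gamma(t))$ is nondecreasing on $\gamma^{-1}(Z)$. Evaluating $(\rT_1')_\sharp\mu_0=\mu_1$ on the same sets $E$ gives $(R'_\gamma)_\sharp m_{\gamma,0}=m_{\gamma,1}$ for $\nu$-a.e.\ $\gamma$. Hence $R'_\gamma=R_\gamma$ almost everywhere with respect to $m_{\gamma,0}$, and $\tau'=\tau$ almost everywhere with respect to $\mu_0$.
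\end{proof}

\section{Application: electromagnetic optimal transport}\label{sec:em}

For a future-directed causal curve put $W[\gamma]:=\int\big(|\dot\gamma|+sA(\dot\gamma)\big)\,\de t$. As in~\cite{AM}, we rely on a theorem of Minguzzi and S\'anchez~\cite[Th.~1.1]{MS}. It states that in a globally hyperbolic spacetime, $W$ attains its maximum on each causal homotopy class of curves with given distinct endpoints. If the class contains a timelike curve, then the maximizer is timelike and, when parametrized by proper time, solves the Lorentz force equation
\begin{equation}\label{eq:lorentz}
 \nabla_{\dot\gamma}\dot\gamma=s\,F^\sharp\dot\gamma,\qquad\text{where } g(\,\cdot\,,F^\sharp\,\cdot\,)=\de A .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:em}]
We check the hypotheses of Theorem~\ref{thm:di-intro} for $L=L_{sA}$. The supports are disjoint because there are no closed timelike curves. The set $\Omega$ consists of the future-directed timelike vectors. The vertical Hessian at $v$ equals $(1-r)|v|^{r-2}g$ on $\RR v$ and $-|v|^{r-2}g$ on $v^\perp$, with no mixed terms, so~\ref{A:convex} holds. Assumption~\ref{A:zero} is immediate. The energy level $SM$ consists of the unit vectors of $\Omega$, and on it the Euler--Lagrange equation is~\eqref{eq:lorentz}. Since $L(v)\ge-|v|-sA(v)$, with equality when $|v|=1$, we have $\cc(x,y)=-\sup W$, where the supremum is over future-directed timelike curves from $x$ to $y$.

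\medskip
Fix a Riemannian metric $h$. By global hyperbolicity (see~\cite[Ch.~14]{ON}), the causal curves from $\cX_0$ to $\cX_1$ lie in one compact set and have bounded $h$-length. So their proper times are bounded, and $|\int_\gamma A|\le C$ along them for some $C>0$. The time separation is continuous and attained by geodesics, so there is $\rho>0$ such that each pair in $\cX_0\times\cX_1$ is joined by a timelike curve of proper time at least $4\rho$. Let $|s|<s_0:=\rho/C$. Then $\sup W\ge3\rho$ for each pair, and every connecting curve with $W\ge2\rho$ has proper time at least $\rho$.

\medskip
Let $\mathcal F$ be the family of future-directed unit-speed solutions of~\eqref{eq:lorentz} from $\cX_0$ to $\cX_1$ of duration at least $\rho$. It contains all minimizing extremals from $\cX_0$ to $\cX_1$. Along its members $\big|\frac{\de}{\de t}\log|\dot\gamma|_h\big|\le C'(1+|\dot\gamma|_h)$, so $\max|\dot\gamma|_h/\min|\dot\gamma|_h$ is uniformly bounded. Also $\min|\dot\gamma|_h$ is at most the $h$-length divided by $\rho$. Thus all velocities lie in one compact subset of $SM$. This proves~\ref{A:compact} and shows that $\mathcal F$ is compact.

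Finally, fix $(x,y)\in\cX_0\times\cX_1$ and take a maximizing sequence of timelike curves for $W$. Replace each curve by the maximizer in its causal homotopy class. The new curves eventually belong to $\mathcal F$, and a subsequential limit is a minimizing extremal from $x$ to $y$. This proves~\ref{A:attained}.
\end{proof}

\end{document}
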